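\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\I}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{\bf The sharp dichotomy between a priori estimates and arbitrarily large solutions for the critical fractional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of $(-\Delta)^\sigma u=K(x)u^{\frac{n+2\sigma}{n-2\sigma}}$ near an isolated singularity, for all $\sigma\in(0,1)$ and $n>2\sigma$. Let $\alpha=(n-2\sigma)/2$. In each little H\"older class of order at most two, we find exactly which Taylor polynomials of $K$ force the estimate $u(x)\le C|x|^{-\alpha}$. If $\alpha<2$, the estimate holds for every $K$ in the little H\"older class of order $\alpha$, and it can fail in the ordinary H\"older class of that order. If $\alpha\ge2$, it can fail for smooth $K$. In our counterexamples, one fixed $K$ admits solutions exceeding every prescribed rate. Below the regularity $\min\{\alpha,2\}$ this behavior is generic, and it occurs at every critical point of $K$.
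\end{abstract}

\section{Introduction}

Let $\sigma\in(0,1)$, let $n>2\sigma$ be an integer, and put
$$
\alpha=\frac{n-2\sigma}{2},\qquad p=\frac{n+2\sigma}{n-2\sigma}.
$$
This paper concerns the singular solutions of
\begin{equation}\label{eq}
(-\Delta)^\sigma u=K(x)u^p\quad\text{in }B_2\setminus\{0\},\qquad u>0\quad\text{in }\R^n\setminus\{0\},
\end{equation}
where $K$ is positive and continuous. Up to a constant, $K$ is the fractional $Q$-curvature of the metric $u^{2/\alpha}|dx|^2$. We ask which functions $K$ force the scale invariant estimate
\begin{equation}\label{est}
u(x)\le C|x|^{-\alpha}\qquad\text{for }0<|x|<1.
\end{equation}

For $\sigma=1$ and constant $K$, the estimate is due to Caffarelli, Gidas and Spruck \cite{CGS}. Chen and Lin \cite{CL,Lin} and Taliaferro and Zhang \cite{TZ} extended it to non-constant $K$ under flatness hypotheses. In the other direction, Leung \cite{Le} found Lipschitz counterexamples for $n\ge5$, and Taliaferro \cite{Ta} showed for $n\ge6$ that any given rate is exceeded for a suitable $K\in C^1$. Du, Yang and Yang \cite{DYY} recently obtained Taliaferro's conclusion for $n=5$, and more generally for integer $\sigma$ and $n=2\sigma+3$.

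For $\sigma\in(0,1)$, the case of constant $K$ was settled by Caffarelli, Jin, Sire and Xiong \cite{CJSX}. Jin and Yang \cite{JY} treated non-constant $K$ for the associated integral equation when $\sigma\ge1$, and left the range $\sigma<1$ open \cite[Remark 1.8]{JY}. The closest work to ours is that of Du and Yang \cite{DY}. They proved \eqref{est} for $\sigma\in[1/2,1)$, $n\in\{2,3\}$ and $K$ in the class $\cC^\alpha$ defined below, assuming also $\nabla K(0)=0$ when $(n,\sigma)=(3,1/2)$. For $n>2\sigma+3$ and each given rate, they constructed a function $K\in C^1$ and a solution exceeding that rate.

As in \cite{DY}, we state our results for the extension problem of Caffarelli and Silvestre \cite{CS}. Write $X=(x,t)\in\R^n\times\R$. Let $\cB_R$ be the ball of radius $R$ about the origin of $\R^{n+1}$, and let $\cB_R^+=\cB_R\cap\{t>0\}$. The problem is
\begin{equation}\label{ext}
\begin{cases}
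\operatorname{div}(t^{1-2\sigma}\nabla U)=0&\text{in }\cB_2^+,\\
-\lim_{t\to0^+}t^{1-2\sigma}\partial_tU=K(x)u^p&\text{on }B_2\setminus\{0\},
\end{cases}
\qquad u=U(\cdot,0).
\end{equation}
A \emph{positive solution} is a weak solution which, on $(\cB_2^+\cup B_2)\setminus\{0\}$, is locally in $W^{1,2}(t^{1-2\sigma})$, continuous and positive. For $n\ge2$, continuity and positivity up to the flat boundary are automatic for positive weak solutions \cite[Section 2]{JLX}. After multiplication by a constant, solutions of \eqref{eq} extend to solutions of \eqref{ext}. When $\sigma=1/2$, \eqref{ext} is the prescribed boundary mean curvature equation.

\begin{definition}
For $\beta\ge0$, $\cC^\beta(\Omega)$ is the space of functions $f$ whose derivatives up to order $[\beta]$ are bounded and which satisfy
$$
\sup_{|x-y|\le r}|\nabla^{[\beta]}f(x)-\nabla^{[\beta]}f(y)|=o(r^{\beta-[\beta]})\qquad\text{as }r\to0 .
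$$
It carries the usual $C^\beta$ norm. For integer $\beta$ it agrees locally with $C^\beta$.
\end{definition}

Our first theorem gives the estimate for all $\sigma$ and in all dimensions.

\begin{theorem}\label{Pri}
Let $K$ be positive and continuous on $B_2$. Suppose that one of the following holds near the origin.
\begin{itemize}
\item[(A)] $\alpha<2$ and $K\in\cC^\alpha$.
\item[(B)] $K\in C^1$ and $\nabla K(0)\ne0$.
\item[(C)] $K\in C^2$, and either $\det\nabla^2K(0)\neq0$, or $\Delta K(0)>0$, or $\Delta K(0)=0$ and $\alpha=2$.
\item[(D)] $K\in C^1$, $c|x|^{\gamma-1}\le|\nabla K(x)|\le C|x|^{\gamma-1}$ for some $\gamma>1$ and $c,C>0$, and $|\nabla K(y)-\nabla K(x)|=o(|x|^{\gamma-1})$ as $|y-x|/|x|\to0$.
\item[(E)] $\alpha\ge2$, $K\in\cC^\alpha$, and $|\nabla^iK(x)|\le o(1)|\nabla K(x)|^{\frac{\alpha-i}{\alpha-1}}$ as $x\to0$, for $2\le i\le[\alpha]$.
\end{itemize}
Then every positive solution of \eqref{ext} satisfies \eqref{est} for some $C>0$.
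\end{theorem}

\begin{remark}
Case (A) extends \cite[Theorem 1.2]{DY} to all $\sigma\in(0,1)$ and all $2\sigma<n<2\sigma+4$, with no condition on $\nabla K(0)$. Conditions (A), (D) and (E) are the hypotheses used in \cite{JY} for $\sigma\ge1$. Thus the theorem settles, for isolated singularities, the case left open there.
\end{remark}

We next show that (A)--(C) cannot be improved.

\begin{definition}
A point $x_0$ is \emph{tame} for $K$ if every positive solution of the equations \eqref{ext} in a punctured half ball centered at $x_0$ satisfies $u(x)=O(|x-x_0|^{-\alpha})$ as $x\to x_0$. It is \emph{wild} for $K$ if, for every continuous $\varphi:(0,1)\to(0,\infty)$, these equations have a positive solution on $\overline{\R^{n+1}_+}\setminus\{x_0\}$ such that
$$
u(x)\neq O(\varphi(|x-x_0|))\ \text{ as }x\to x_0,\qquad u(x)=O(|x|^{2\sigma-n})\ \text{ as }|x|\to\infty .
$$
\end{definition}

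Note the order of the quantifiers. In \cite{Ta,DY,DYY} the function $K$ depends on $\varphi$, whereas at a wild point one $K$ serves all $\varphi$.

\begin{theorem}\label{Lar}
Let $0\le\beta\le2$. Let $k\in C(\R^n)$ lie between two positive constants and be of class $\cC^\beta$ near the origin. Suppose that either
\begin{itemize}
\item[(a)] $\beta<\min\{\alpha,2\}$, and $\nabla k(0)=0$ if $\beta\ge1$; or
\item[(b)] $\beta=2\le\alpha$, and $k$ satisfies neither (B) nor (C).
\end{itemize}
Then for every $\varepsilon>0$ there is a positive function $K$ for which the origin is wild, such that $\|K-k\|_{\cC^\beta(\R^n)}<\varepsilon$, $K=k$ outside $B_\varepsilon$, and $K$ and $k$ have the same Taylor polynomial of order $[\beta]$ at the origin.
\end{theorem}

\begin{remark}
If neither (a) nor (b) holds, then every $K\in\cC^\beta$ with the Taylor polynomial of $k$ satisfies (A), (B) or (C). So the two theorems form a complete dichotomy for $0\le\beta\le2$. For $\beta=1$, the conclusion of \cite[Theorem 1.4]{DY} holds if and only if $n>2\sigma+2$. We do not classify Taylor polynomials of order greater than two.
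\end{remark}

The next result shows that both hypotheses of (A) are sharp.

\begin{theorem}\label{End}
There is a function $K$ with $1/2\le K\le2$ for which the origin is wild, and which belongs to $C^{0,\alpha}(\R^n)$ if $\alpha\le1$, to $C^{1,\alpha-1}(\R^n)$ if $1<\alpha<2$, and to $C^\infty(\R^n)$ if $\alpha\ge2$.
\end{theorem}

Finally, we determine the behavior of a typical $K$, at all points at once and for every finite order of regularity. Let $\mathcal K^\beta=\{K\in\cC^\beta(\R^n):\inf K>0\}$.

\begin{theorem}\label{Gen}
Let $\beta\ge0$. For all $K$ in a dense $G_\delta$ subset of $\mathcal K^\beta$, the following holds.
\begin{itemize}
\item[(i)] If $\beta<\min\{\alpha,1\}$, every point of $\R^n$ is wild.
\item[(ii)] If $1\le\beta<\min\{\alpha,2\}$, every critical point of $K$ is wild and every other point is tame.
\item[(iii)] If $\beta\ge\min\{\alpha,2\}$, every point is tame.
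\end{itemize}
\end{theorem}

The proof of Theorem \ref{Pri} avoids the moving sphere comparison, which is the source of the restrictions on $\sigma$ in \cite{JY}. We test the equation against the kernel of its linearization at a bubble, and use the sign of the nonlinear remainder. This mechanism was used by Han, Jiang, Wang, Xiong and Zhang \cite{HJWXZ} for the second order Yamabe equation. Here it is carried out globally on $\Sp^n$, and it yields a balancing law which needs only the continuity of $K$ (Proposition \ref{bal}).

The vector field in this law is known from the perturbative Nirenberg problem \cite{CY,AGP}, and it also drives our constructions. Like Taliaferro \cite{Ta}, we superpose infinitely many bubbles. Since $K$ is fixed in advance, we must solve for all their centers and scales, and we do so by grouping them in pairs. For $\sigma=1$, solutions made of two bubbles balancing each other appear in \cite{CNY,LZ}. The device of placing perturbations in disjoint shrinking balls is used in \cite{Br}.

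Section \ref{S2} collects facts on bubbles and an integral representation. Theorem \ref{Pri} is proved in Section \ref{S3}. Section \ref{S4} gives a criterion for a point to be wild, and Section \ref{S5} deduces Theorems \ref{Lar}, \ref{End} and \ref{Gen} from it.

\section{Preliminaries}\label{S2}

For $z=(\xi,\lambda)\in\R^n\times(0,\infty)$, set
$$
w_z(x)=\Big(\frac{\lambda}{\lambda^2+|x-\xi|^2}\Big)^\alpha,\qquad
\theta_z(x)=\frac{\big(2\lambda(x-\xi),\,|x-\xi|^2-\lambda^2\big)}{\lambda^2+|x-\xi|^2}\in\Sp^n ,
$$
and let $\mu_z$ be the probability measure proportional to $w_z^{p+1}dx$. We drop the index when $z=(0,1)$. Let $\I g=c_0|\cdot|^{-2\alpha}*g$, with $c_0$ chosen so that $\I(w_z^p)=w_z$. By \cite{CLO,Li}, every positive locally bounded solution of $u=\I(u^p)$ is some $w_z$.

The map $\theta_z$ is an inverse stereographic projection. It sends $\infty$ to $e=(0,\dots,0,1)$ and carries $\mu_z$ to the uniform probability measure on $\Sp^n$. Once $z$ is specified, we use $\theta_z$ to identify functions on $\R^n$ with functions on $\Sp^n$. Then $\theta$ is the position vector, and $\int$ and $\|\cdot\|_r$ refer to the uniform probability measure. A computation gives
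\begin{equation}\label{conf}
\lambda\nabla_zw_z=\alpha\,\theta_zw_z,\qquad
|\theta_z(x)-\theta_z(y)|^{2\alpha}=4^\alpha w_z(x)w_z(y)|x-y|^{2\alpha}.
\end{equation}
Consequently,
\begin{equation}\label{IT}
\I(w_z^pg)=w_z\,Tg,\qquad\text{where}\quad Tg(\theta)=c\int|\theta-\theta'|^{-2\alpha}g(\theta')\,d\theta'\quad\text{and}\quad T1=1.
\end{equation}
Fix $q\in(1,2)$ with $2\alpha q<n$, and let $q'>2$ be its conjugate exponent. Note that $q<p$. Let $\Pi$ be the orthogonal projection onto the span of the components of $\theta$.

\begin{lemma}\label{lin}
(i) $T:L^1\to L^q$ is bounded, $T:L^{q'}\to C(\Sp^n)$ is compact, and $\|T(f\phi)\|_r\le C\|f\|_{q'}\|\phi\|_r$ for $r\in\{q,2\}$.

(ii) $T\theta=\theta/p$. There is an operator $\cR$, bounded on $L^q$, $L^2$ and $C(\Sp^n)$, such that $\cR(1-pT)=(1-pT)\cR=1-\Pi$.
\end{lemma}

\begin{proof}
The map $\theta\mapsto|\theta-\cdot|^{-2\alpha}$ is continuous into $L^q$. So (i) follows from Young's inequality and the Arzel\`a--Ascoli theorem. Truncating the kernel shows that $T$ is compact on the three spaces in (ii). By the Funk--Hecke formula (see \cite{Be}), its eigenvalue on spherical harmonics of degree $k$ is $\prod_{i=0}^{k-1}\frac{i+\alpha}{i+n-\alpha}$. This equals $1/p$ exactly when $k=1$, and the Fredholm alternative gives (ii).
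\end{proof}

For a function $Q$ on $\R^n$, define the vector field
\begin{equation}\label{P}
P_Q(z)=\int_{\R^n}\theta_z\,Q\,d\mu_z=\frac\lambda n\nabla_z\int_{\R^n}Q\,d\mu_z .
\end{equation}
It vanishes when $Q$ is constant. The measure $\mu$ has finite moments of all orders in $[0,n)$, and $\int y_1^2\,d\mu=1/(n-2)$ if $n\ge3$. Hence, if $n\ge3$ and $Q$ is a polynomial of degree at most $\min\{3,n-1\}$,
\begin{equation}\label{poly}
P_Q(z)=\frac1n\Big(\lambda\nabla Q(\xi)+\frac{\lambda^3}{2(n-2)}\nabla\Delta Q,\ \frac{\lambda^2}{n-2}\Delta Q(\xi)\Big).
\end{equation}
We also have $1/w\in L^q(\mu)$. Differentiating the identity $\int w_z^p\,dx=\lambda^\alpha\int w^p\,dx$ in $z$ gives
\begin{equation}\label{c1}
p\int\frac{\theta}{w}\,d\mu=c_1e,\qquad\text{where}\quad c_1:=\int\frac{d\mu}{w}>0 .
\end{equation}

\begin{lemma}\label{int}
For $z=(\xi,\lambda)$ and $z'=(\xi',\lambda')$ with $\xi\ne\xi'$, let $E(z,z')=(\lambda\lambda'/|\xi-\xi'|^2)^\alpha$. Then $\|w_{z'}/w_z\|_{L^q(\mu_z)}\le CE(z,z')$, and
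$$
p\int\theta_z\frac{w_{z'}}{w_z}\,d\mu_z=E(z,z')\,(c_1e+o(1))\qquad\text{as }\frac{\lambda+\lambda'}{|\xi-\xi'|}\to0 .
$$
\end{lemma}

\begin{proof}
Since $w_{z'}(x)\le\lambda'^\alpha|x-\xi'|^{-2\alpha}$, \eqref{conf} gives $w_{z'}/w_z\le4^\alpha E\,|\theta_z-\theta_z(\xi')|^{-2\alpha}$. This proves the bound. In the variable $y=(x-\xi)/\lambda$, the function $E^{-1}w_{z'}/w_z$ tends pointwise to $1/w$. It is bounded in $L^q(\mu)$, so it converges in $L^1(\mu)$, and \eqref{c1} applies.
\end{proof}

We now pass from \eqref{ext} to an integral equation. Put
$$
\cG g(X)=N_{n,\sigma}\int_{\R^n}|X-(y,0)|^{-2\alpha}g(y)\,dy ,
$$
where $N_{n,\sigma}|X|^{-2\alpha}$ is the fundamental solution of the Neumann problem \cite{CS}. If $g\in L^1(\R^n)$ is locally bounded away from $0$, then, away from $0$, $\cG g$ is a continuous weak solution of the first equation in \eqref{ext} with Neumann datum $g$. Its trace is a constant multiple of $\I g$.

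\begin{lemma}\label{rep}
Let $U$ be a positive solution of \eqref{ext}. For some $\tau>0$ we have $u^p\in L^1(B_\tau)$ and $u=\cG(Ku^p\mathbf 1_{B_\tau})(\cdot,0)+h$ in $\overline{B_\tau}\setminus\{0\}$, where $h$ is positive and continuous on $\overline{B_\tau}$.
\end{lemma}

\begin{proof}
Extend all functions evenly in $t$. The operator $\mathcal L=\operatorname{div}(|t|^{1-2\sigma}\nabla\,\cdot)$ satisfies the weak maximum principle, the Harnack inequality and interior H\"older estimates \cite{FKS}. Moreover, $\mathcal L|X|^{-2\alpha}=0$ away from $0$.

Let $g=Ku^p$ and $0<s<\tau\le1/8$. The function $U-\cG(g\mathbf 1_{B_\tau\setminus B_s})$ is a supersolution in $\cB_1\setminus\{0\}$ and is bounded below. Add $\epsilon|X|^{-2\alpha}$, apply the maximum principle, and let $\epsilon\to0$. This gives
\begin{equation}\label{minp}
U-\cG(g\mathbf 1_{B_\tau\setminus B_s})\ge\min_{\partial\cB_1}U-N_{n,\sigma}(7/8)^{-2\alpha}\int_{B_\tau\setminus B_s}g\qquad\text{in }\cB_1\setminus\{0\}.
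\end{equation}
On $|X|=1/4$, the potential on the left is at least $N_{n,\sigma}(3/8)^{-2\alpha}\int_{B_\tau\setminus B_s}g$. So this integral is bounded independently of $s$, and $g\in L^1(B_{1/8})$.

Now fix $\tau$ small and let $s\to0$ in \eqref{minp}. Then $H=U-\cG(g\mathbf 1_{B_\tau})$ is bounded below by a positive constant in $\cB_1\setminus\{0\}$, and $\mathcal LH=0$ in $\cB_\tau\setminus\{0\}$. Since $u^p$ is integrable and $2\alpha p>n$, there are $r_k\to0$ with $\min_{|x|=r_k}u=o(r_k^{-2\alpha})$. As $H\le U$, the Harnack inequality gives $\max_{|X|=r_k}H=o(r_k^{-2\alpha})$.

Let $\widetilde H$ solve $\mathcal L\widetilde H=0$ in $\cB_{\tau/2}$ with the boundary values of $H$. Comparison on $\cB_{\tau/2}\setminus\cB_{r_k}$ shows that $|H-\widetilde H|\le\epsilon|X|^{-2\alpha}$ for every $\epsilon>0$. Thus $H=\widetilde H$ is continuous at $0$, and we take $h=H(\cdot,0)$.
\end{proof}

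\section{Local estimates in all dimensions}\label{S3}

Let $U$ be a positive solution of \eqref{ext}, and apply Lemma \ref{rep}. Replace $K$ by $K\mathbf 1_{B_\tau}$, extend $h$ to a bounded positive continuous function, and redefine $u$ outside $B_\tau$ by the formula of the lemma. After multiplying $u$, $h$ and $K$ by constants, we have
\begin{equation}\label{ie}
u=\I(Ku^p)+h\quad\text{in }\R^n\setminus\{0\},\qquad K(0)=1 .
\end{equation}
Here $K\ge0$ is bounded on $\R^n$ and continuous near $0$. The following balancing law is the main step.

\begin{proposition}\label{bal}
If \eqref{est} fails, then there are $z_j=(\xi_j,\lambda_j)$ with $\xi_j\to0$ and $\lambda_j=o(|\xi_j|)$, and numbers $m_j\ge c\lambda_j^\alpha$ with $c>0$, such that
\begin{equation}\label{law}
P_K(z_j)=-m_je+o(m_j)+O(V_j),\qquad V_j:=\int(K-K(\xi_j))^2\,d\mu_{z_j}.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1. We find a bubble.}
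Take $x_j\to0$ with $|x_j|^\alpha u(x_j)\to\infty$. Let $\bar x_j$ maximize $(|x_j|/2-|x-x_j|)^\alpha u(x)$ over $|x-x_j|\le|x_j|/2$. Put $\ell_j=u(\bar x_j)^{-1/\alpha}$ and $R_j=(|x_j|/2-|\bar x_j-x_j|)/(2\ell_j)$. Then $R_j\to\infty$ and $\ell_j=o(|\bar x_j|)$. The functions $u_j(y)=\ell_j^\alpha u(\bar x_j+\ell_jy)$ satisfy
$$
u_j(0)=1,\qquad u_j\le2^\alpha\ \text{ in }B_{R_j},\qquad u_j=\I(K_ju_j^p)+h_j,
$$
where $K_j\to1$ locally uniformly and $h_j\to0$ uniformly.

For fixed $R$, the functions $\I(K_ju_j^p\mathbf 1_{B_R})$ are equicontinuous. The tail $t_j=\I(K_ju_j^p\mathbf 1_{\R^n\setminus B_R})$ satisfies $0\le t_j(0)\le1$ and $|\nabla t_j|\le Ct_j/R$ in $B_{R/2}$. Hence $|\nabla t_j|\le C/R$ there. So a subsequence of $u_j$ converges locally uniformly to some $u_\infty$ with $u_\infty(0)=1$. Letting $R\to\infty$, we get $u_\infty=\I(u_\infty^p)+c_\infty$ for a constant $c_\infty\ge0$. Since $\I1=\infty$, we have $c_\infty=0$. Thus $u_\infty$ is a bubble. After a fixed translation and dilation of $y$, we may assume $u_\infty=w$.

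\medskip
{\it Step 2. We choose its center and scale.}
Evaluating the equation at $y=0$ gives $\int|y|^{-2\alpha}K_ju_j^p\,dy\to\int|y|^{-2\alpha}w^p\,dy$. The integrands are non-negative and converge pointwise, so they converge in $L^1(\R^n)$. As $w\le|y|^{-2\alpha}$, it follows that $K_j(u_j/w)^p\to1$ in $L^1(\mu)$. By \eqref{IT},
$$
u_j/w=T\big(K_j(u_j/w)^p\big)+h_j/w\to1\quad\text{in }L^1(\mu).
$$
In other words, $\int|u_j-w|w^p\,dy\to0$. Hence the continuous maps $\Theta_j(z)=\int\theta_z(u_j/w_z)\,d\mu_z$ converge, uniformly near $z_0=(0,1)$, to
$$
\int\theta_z\Big(\frac w{w_z}-1\Big)d\mu_z=-\frac{\alpha}{n+1}(z-z_0)+o(|z-z_0|).
$$
Here we used \eqref{conf}. By the Brouwer degree, $\Theta_j$ has a zero which tends to $z_0$.

In the original variables, we obtain $z_j=(\xi_j,\lambda_j)$ with $\xi_j\to0$ and $\lambda_j=o(|\xi_j|)$. From now on we work on $\Sp^n$ through $\theta_{z_j}$ and omit the index $j$. Put $\kappa=K(\xi)$, so that $\kappa\to1$, and
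$$
1+\phi=\kappa^{\frac1{p-1}}\frac u{w_z},\qquad 1+f=\frac K\kappa,\qquad H=\kappa^{\frac1{p-1}}\frac h{w_z}.
$$
Then $\Pi\phi=0$, and $\phi\to0$ locally uniformly on $\Sp^n\setminus\{e\}$. By dominated convergence, $\|f\|_{q'}\to0$ and $\lambda^{-\alpha}H\to h(0)/w$ in $L^q$. With \eqref{c1}, this gives
\begin{equation}\label{H}
c\lambda^\alpha\le\int H\le\|H\|_q\le C\lambda^\alpha,\qquad p\int\theta H=(e+o(1))\int H .
\end{equation}

\medskip
{\it Step 3. We estimate $\phi$.}
Define
$$
\nu=(1+f)\big((1+\phi)^p-1-p\phi\big),\qquad m=\int(\nu+H).
$$
By convexity $\nu\ge0$, so $m\ge c\lambda^\alpha$. Equation \eqref{ie} reads $1+\phi=T((1+f)(1+\phi)^p)+H$. Hence $\phi\in L^q$ and
\begin{equation}\label{phi}
(1-pT)\phi=T(f+pf\phi+\nu)+H .
\end{equation}
By Lemma \ref{lin}, the operator $S\psi=p\cR T(f\psi)$ has norm $o(1)$ on both $L^q$ and $L^2$. Applying $\cR$ to \eqref{phi}, we get $\phi=\phi_1+\phi_2$, where
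$$
\phi_1=(1-S)^{-1}\cR Tf,\qquad\phi_2=(1-S)^{-1}\cR(T\nu+H).
$$
Since $\|\nu\|_1\le m$, Lemma \ref{lin} and \eqref{H} give $\|\phi_1\|_2\le C\|f\|_2$ and $\|\phi_2\|_q\le Cm$. In particular,
\begin{equation}\label{fphi}
\int|f\phi|\le C\|f\|_2^2+C\|f\|_{q'}\,m=C\|f\|_2^2+o(m).
\end{equation}

\medskip
{\it Step 4. We show that $\nu$ concentrates at $e$.}
Fix $s>0$. On $\{|\theta-e|\ge s\}$ we have $\phi\to0$ uniformly. So, for large $j$, $\nu\le C\phi^2\le C(\phi_1^2+2|\phi||\phi_2|)$ on this set, with $C$ independent of $s$. Thus
$$
\int|\theta-e|\,\nu\le sm+C\|f\|_2^2+o(m).
$$
As $s$ is arbitrary, $\int\theta\nu=e\int\nu+o(m)+O(\|f\|_2^2)$. Finally, multiply \eqref{phi} by $p\theta$ and integrate. Since $T$ is symmetric and $pT\theta=\theta$,
$$
0=\int\theta f+p\int\theta f\phi+\int\theta\nu+p\int\theta H .
$$
With \eqref{H} and \eqref{fphi}, this gives $\int\theta f=-me+o(m)+O(\|f\|_2^2)$. This is \eqref{law}, because $\kappa\to1$.
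\end{proof}

\noindent{\bf Proof of Theorem \ref{Pri}.}
Suppose that \eqref{est} fails. Take the sequence of Proposition \ref{bal} and again omit $j$. Put $D(y)=K(\xi+\lambda y)-K(\xi)$. Norms are taken with respect to $\mu$.

If $\alpha<1$, each of the hypotheses implies (A), and we set $g=0$. If $\alpha\ge1$, then $n\ge3$ and $K\in C^1$ near $0$, and we set $g=\lambda\nabla K(\xi)$. We claim that the following cannot hold:
\begin{equation}\label{aff}
\|D-g\cdot y\|_1=o(|g|+\lambda^\alpha).
\end{equation}
Indeed, $D\to0$ uniformly on $|y|\le\lambda^{-1/2}$, and the complement of this set has measure $O(\lambda^{n/2})=o(\lambda^\alpha)$. Hence $V=o(\|D\|_1+\lambda^\alpha)$. Now \eqref{aff}, \eqref{poly} and \eqref{law} would give $(g/n,\,m)=o(|g|+m)$, which is absurd.

\medskip
{\it Cases (A) and (E).} The function $D$ differs from its Taylor polynomial of order $[\alpha]$ by at most $c(\lambda|y|)(\lambda|y|)^\alpha$, where $c(\cdot)$ is bounded and $c(0^+)=0$. Since $\alpha<n$, this is $o(\lambda^\alpha)$ in $L^1$. This proves \eqref{aff} in case (A). In case (E) we also use, for $2\le i\le[\alpha]$,
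$$
\lambda^i|\nabla^iK(\xi)|\le o(1)\,|g|^{\frac{\alpha-i}{\alpha-1}}(\lambda^\alpha)^{\frac{i-1}{\alpha-1}}=o(|g|+\lambda^\alpha).
$$
In the remaining cases we may assume $\alpha>1$.

\medskip
{\it Case (B).} Here $|g|\ge c\lambda$, and $\|D-g\cdot y\|_1=o(\lambda)$ by dominated convergence. So \eqref{aff} holds.

\medskip
{\it Case (D).} Here $|g|$ is comparable to $\lambda|\xi|^{\gamma-1}$. For $\lambda|y|\le|\xi|$ we have $|D|\le C|g||y|$, and $(D-g\cdot y)/|g|\to0$ pointwise. So this region contributes $o(|g|)$ to the left side of \eqref{aff}. For $\lambda|y|>|\xi|$ we have $|D|\le C\min\{1,(\lambda|y|)^\gamma\}$. Since $\lambda=o(|\xi|)$, this region contributes at most
$$
o(|g|)+C\lambda^n\big(|\xi|^{\gamma-n}+|\log\lambda|\big)=o(|g|+\lambda^\alpha).
$$
Again \eqref{aff} holds.

\medskip
{\it Case (C).} By (A) and (B), we may assume $\alpha\ge2$ and $\nabla K(0)=0$. Then $n\ge5$, $g=o(\lambda)$, and $D=g\cdot y+\frac12\lambda^2\,y\cdot\nabla^2K(0)y+o(\lambda^2)$ in $L^2$. Hence $V=o(\lambda^2)$, and \eqref{poly} and \eqref{law} give
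$$
\Big(\frac gn,\ m+\frac{\Delta K(0)}{n(n-2)}\lambda^2\Big)=o(m+\lambda^2).
$$
Since $m\ge c\lambda^\alpha$, the last component shows that $\Delta K(0)\le0$, with strict inequality if $\alpha=2$. It also shows that $m=O(\lambda^2)$. The other components then give $|\nabla K(\xi)|=o(\lambda)=o(|\xi|)$, so $\det\nabla^2K(0)=0$. This contradicts (C). \hfill$\square$

\section{Large singular solutions for a fixed curvature function}\label{S4}

In this section $K\in C(\R^n)$ lies between two positive constants. The next definition describes two nearby bubbles whose interaction balances the field $P_K$ in a stable way. Let $\mathbb B$ be the closed unit ball of $\R^{2n+2}$.

\begin{definition}\label{pair}
Let $M\ge1$ and $0<\delta<1$. An \emph{$(M,\delta)$-pair} for $K$ at $b\in\R^n$ consists of numbers $\ell,d>0$, an invertible matrix $L$ with $\|L\|\le M$, and continuous maps $z^\pm=(\xi^\pm,\lambda^\pm):\mathbb B\to\R^n\times(0,\infty)$. With $\omega=(\ell/d)^{2\alpha}$, we require for all $\zeta\in\mathbb B$:
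\begin{itemize}
\item[(P1)] $d^2/M\le\ell\le\delta d$, \ $|\xi^\pm-b|\le Md$, \ $|\xi^+-\xi^-|\ge d/M$, \ and \ $\ell/M\le\lambda^\pm\le M\ell$;
\item[(P2)] $\int(K/K(b)-1)^2\,d\mu_{z^\pm}<\delta\omega$;
\item[(P3)] $|\zeta-LF(\zeta)|<1/2$, where $F=(F^+,F^-)$ and
$$
F^\pm=\omega^{-1}\big(P_K(z^\pm)/K(b)+c_1E(z^+,z^-)\,e\big).
$$
\end{itemize}
We let $\Sigma_M(K)$ be the set of points $a$ such that, for every $\delta$, $K$ has an $(M,\delta)$-pair at some point of $B_\delta(a)$.
\end{definition}

Condition (P1) implies
\begin{equation}\label{small}
\ell\le d\le M\delta,\qquad M^{-\alpha}\ell^\alpha\le\omega\le\delta^{2\alpha}.
\end{equation}
The inequalities (P2) and (P3) are strict, so a pair persists under uniformly small changes of $K$.

\begin{proposition}\label{glue}
Every accumulation point of $\Sigma_M(K)$ is wild for $K$.
\end{proposition}

\begin{proof}
Let the point be $0$, and let $\varphi$ be given. We shall fix a small $\eta\in(0,1/2)$ and then a small $\delta$. The constants $c,C$ depend only on $n,\sigma,M,\inf K$ and $\sup K$. The symbol $o(1)$ denotes a quantity which tends to $0$ with $\delta$, uniformly in all indices and unknowns.

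\medskip
{\it Step 1. We select the pairs.}
Take $a_j\in\Sigma_M(K)$ with $|a_1|<1/2$ and $0<|a_{j+1}|<|a_j|/4$. Put $r_j=|a_j|/4$. The balls $D_j=B_{2r_j}(a_j)$ are disjoint, and their closures lie in $B_1\setminus\{0\}$. For $j=1,2,\dots$ in turn, choose an $(M,\delta_j)$-pair at a point $b_j\in B_{\delta_j}(a_j)$, and label its data by $j$. By \eqref{small}, we can take $\delta_j\le\delta$ so small that $\xi_j^\pm(\mathbb B)\subset B_{r_j}(a_j)$ and
\begin{equation}\label{choice}
\frac{\ell_j^\alpha}{r_j^{2\alpha}}\le2^{-j}\delta,\qquad
\frac{\ell_j^\alpha}{r_j^{2\alpha}}\le2^{-j}\ell_1^\alpha\ \ (j\ge2),\qquad
\ell_j^{-\alpha}\ge j\sup_{x\in D_j}\varphi(|x|).
\end{equation}
For all values of the parameters,
\begin{equation}\label{tail}
w_{z_j^\pm}(x)\le\frac{C\ell_j^\alpha r_j^{-2\alpha}}{(1+|x|)^{2\alpha}}\quad\text{for }x\notin D_j,\qquad
w_{z_1^+}(x)\ge\frac{c\,\ell_1^\alpha}{(1+|x|)^{2\alpha}}\quad\text{for }x\in\R^n .
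\end{equation}

\medskip
{\it Step 2. We split the equation.}
The bubbles are indexed by $i=(j,\pm)$. The unknowns are $\zeta_j\in\mathbb B$ and $\psi_i\in C(\Sp^n)$, subject to
\begin{equation}\label{set}
\|\psi_i\|_\infty\le\eta,\qquad\|\psi_i\|_2^2\le\eta\,\omega_j .
\end{equation}
They range over a closed convex subset $\mathcal X$ of a countable product of Banach spaces. Put $z_i=z_j^\pm(\zeta_j)$, $\kappa_j=K(b_j)$, and
$$
v_i=\kappa_j^{-\frac1{p-1}}w_{z_i}(1+\psi_i\circ\theta_{z_i}),\qquad u=\sum_iv_i,\qquad\Lambda=\frac{u^p}{\sum_iv_i^p}.
$$
By \eqref{choice} and \eqref{tail}, the series converge locally uniformly on $\R^n\setminus\{0\}$, uniformly over $\mathcal X$. Moreover $v_{(j,\pm)}\le C2^{-j}v_{(1,+)}$ outside $D_j$ when $j\ge2$. Since each point lies in at most one $D_j$, we get $u\le C\max_iv_i$. Therefore
\begin{equation}\label{Lam}
1\le\Lambda\le C .
\end{equation}
It suffices to solve
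\begin{equation}\label{sys}
v_i=\I(K\Lambda v_i^p)\qquad\text{for all }i,
\end{equation}
because the sum of these equations is $u=\I(Ku^p)$. We view the $i$th equation on $\Sp^n$ through $\theta_{z_i}$. By \eqref{IT}, it becomes $(1-pT)\psi_i=Tg_i$, where
$$
f_i=K\Lambda/\kappa_j-1,\qquad g_i=(1+f_i)(1+\psi_i)^p-1-p\psi_i .
$$
Define a map on $\mathcal X$ by
\begin{equation}\label{map}
\widehat\psi_i=\cR Tg_i,\qquad
\widehat\zeta_j=\zeta_j-\omega_j^{-1}L_j\Big(\int\theta g_{(j,+)},\ \int\theta g_{(j,-)}\Big).
\end{equation}
At a fixed point we have $\int\theta g_i=0$, since $L_j$ is invertible. Then $\Pi Tg_i=0$, and Lemma \ref{lin} shows that \eqref{sys} holds.

\medskip
{\it Step 3. We estimate the errors.}
Fix $i=(j,\pm)$, let $i'=(j,\mp)$, and put $t=(u-v_i)/v_i$. By (P1), $E(z_i,z_{i'})\le C\omega_j$. For $k\neq j$, the centers $\xi_j^\pm$ and $\xi_k^\pm$ are at least $r_k$ apart. So \eqref{small} and \eqref{choice} give $E(z_i,z_k^\pm)\le C2^{-k}\delta\omega_j$. By Lemma \ref{int},
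\begin{equation}\label{t}
\|t\|_q\le C\omega_j,\qquad\|t-w_{z_{i'}}/w_{z_i}\|_q\le C(\eta+\delta)\omega_j .
\end{equation}
We have $(1+t)^p/(1+t^p)\le\Lambda\le(1+t)^p$. Use this where $t\le1$, and \eqref{Lam} where $t>1$. Since $1<q<\min\{p,2\}$, we obtain
$$
|\Lambda-1-pt|+(\Lambda-1)^2\le Ct^q .
$$
The right side has integral at most $C\omega_j^q=o(1)\omega_j$. Together with (P2), this yields
\begin{equation}\label{f}
\|f_i\|_\infty\le C,\qquad\|f_i\|_2^2+\|f_i-(K/\kappa_j-1)-pt\|_1=o(1)\,\omega_j .
\end{equation}
In particular $\|f_i\|_{q'}=o(1)$. By Taylor's formula,
\begin{equation}\label{g}
|g_i|\le C(|f_i|+\psi_i^2),\qquad|g_i-f_i|\le C(f_i^2+\psi_i^2).
\end{equation}
Combining \eqref{set} and \eqref{t}--\eqref{g} with Lemma \ref{int}, we find
\begin{equation}\label{red}
\Big|\omega_j^{-1}\int\theta g_i-F_j^\pm(\zeta_j)\Big|\le C\eta+o(1).
\end{equation}

\medskip
{\it Step 4. We find a fixed point.}
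By Lemma \ref{lin}, \eqref{f}--\eqref{red} and (P3),
$$
\|\widehat\psi_i\|_\infty\le C\eta^2+o(1),\qquad
\|\widehat\psi_i\|_2^2\le(C\eta^3+o(1))\,\omega_j,\qquad
|\widehat\zeta_j|\le\tfrac12+C\eta+o(1).
$$
Fix $\eta$ and then $\delta$ so small that \eqref{map} maps $\mathcal X$ into itself.

The $g_i$ are uniformly bounded. By Lemma \ref{lin}, each coordinate of the image is relatively compact, so the image is relatively compact in the product topology. If the unknowns converge coordinatewise, then $\Lambda$ converges locally uniformly on $\R^n\setminus\{0\}$. Hence each $g_i$ converges boundedly almost everywhere on $\Sp^n$, and so in $L^{q'}$. Thus the map is continuous, and the Schauder--Tychonoff theorem gives a fixed point.

The resulting function $u=\I(Ku^p)$ is positive and continuous on $\R^n\setminus\{0\}$. By \eqref{Lam}, $\int u^p\,dx\le C\sum_j\ell_j^\alpha<\infty$. By \eqref{choice} and \eqref{tail}, $u=O(|x|^{-2\alpha})$ at infinity, and
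$$
u(\xi_j^+)\ge c\,\ell_j^{-\alpha}\ge c\,j\,\varphi(|\xi_j^+|).
$$
A constant multiple of $\cG(Ku^p)$ is the required solution.
\end{proof}

\section{Construction of the curvature functions}\label{S5}

We use three families of local models $W_\ell$, indexed by a small $\ell>0$. Each satisfies $W_\ell(0)=0$. Let $e_1$ be the first coordinate vector of $\R^n$.

\medskip
\noindent{\it Model I (any $\alpha$).} Let $d=\ell^{1/2}$ and
$$
W_\ell(y)=\ell^\alpha\,\Phi\Big(\frac{y-de_1}\ell\Big)+\ell^\alpha\,\Phi\Big(\frac{y+de_1}\ell\Big).
$$
Here $\Phi\in C_c^\infty(B_1)$ is nonzero, radial and radially non-increasing. Its normalization is fixed in the proof below.

\medskip
\noindent{\it Model II ($\alpha\ge2$).} Let $d=\ell^{1/2}$, write $y''=(y_3,\dots,y_n)$, and put
$$
W_\ell=\ell^{\alpha-2}Q_\ell,\qquad Q_\ell(y)=\tfrac13y_1^3-\ell y_1-\tfrac12\ell^{1/4}y_2^2-\tfrac12|y''|^2 .
$$

\noindent{\it Model III ($\alpha\ge2$).} Let $A$ be a symmetric matrix with $Ae_1=0$ and $\operatorname{tr}A\le0$, the inequality being strict if $\alpha=2$. Fix $\gamma>0$ such that $A_\gamma=A-\gamma\,\mathrm{Id}$ is invertible, and put $t=-\operatorname{tr}A_\gamma>0$. Define $d$ by $(\ell/d)^{2\alpha}=t\ell^2$, and let
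$$
W_\ell(y)=\tfrac12\,y\cdot Ay+\gamma d^2\,\Psi(y/d).
$$
Here $\Psi\in C_c^\infty(B_2)$ is fixed, with $\Psi(0)=0$ and $\Psi=-\frac12|y\mp e_1|^2$ on $B_{1/2}(\pm e_1)$.

\begin{lemma}\label{mod}
For each model there is a constant $M$ with the following property. Given $r,\delta\in(0,1)$ and $N>0$, for all sufficiently small $\ell$, every continuous $K$ such that
$$
0<K\le NK(b)\ \text{ in }\R^n,\qquad K(b+y)=K(b)(1+W_\ell(y))\ \text{ for }|y|<r,
$$
has an $(M,\delta)$-pair at $b$. In Model III, $M$ does not depend on $\gamma$.
\end{lemma}

\begin{proof}
We may take $b=0$ and $K(0)=1$. We parametrize $z^\pm$ by $Y=(x^+,s^+,x^-,s^-)$, where $\lambda^\pm=\ell s^\pm$ and $\xi^\pm$ depends on $x^\pm\in\R^n$. In each case we show that, as $\ell\to0$, $F$ converges to a smooth map $F_0$ uniformly near a nondegenerate zero $Y_0$ of $F_0$. We also show that the integrals in (P2) are $o(\omega)$.

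This suffices. Indeed, take $Y=Y_0+\rho\zeta$ and $L=\rho^{-1}DF_0(Y_0)^{-1}$, with $\rho$ so small that $|\zeta-LF_0|\le1/4$ on $\mathbb B$. Then (P2) and (P3) hold for small $\ell$, and (P1) follows from the formulas for $d$ and $\xi^\pm$. Note that the region $|y|\ge r$ has $\mu_{z^\pm}$-measure $O(\ell^n)=o(\omega)$.

\medskip
{\it Model I.} Here $\omega=\ell^\alpha$. Take $\xi^\pm=\pm de_1+\ell x^\pm$. The integrals in (P2) are $O(\ell^{2\alpha})$. The bump at $\mp de_1$ contributes $o(\ell^\alpha)$ to $P_K(z^\pm)$. Hence
$$
F_0^\pm=P_\Phi(x^\pm,s^\pm)+c_1(s^+s^-/4)^\alpha e .
$$
By \eqref{P}, $P_\Phi(0,s)=-G(s)e$, where $G(s)=-\frac sn\frac{d}{ds}\int\Phi(sy)\,d\mu(y)>0$. Also $G(s)\le\int\Phi\,d\mu_{(0,s)}\to0$ as $s\to\infty$. So $G'(s_0)<0$ for some $s_0$. Multiply $\Phi$ by a constant so that $G(s_0)=c_1(s_0^2/4)^\alpha$. Then $x^\pm=0$, $s^\pm=s_0$ is a zero of $F_0$.

By symmetry, the Jacobian there splits into an $x$-block and an $s$-block. The $x$-block is a negative multiple of the identity. Indeed, the density $\varrho$ of $\mu_{(0,s_0)}$ is strictly radially decreasing, so $\Delta(\Phi*\varrho)(0)=-\int\nabla\Phi\cdot\nabla\varrho\,dy<0$. The $s$-block is $-G'(s_0)\,\mathrm{Id}$ plus a positive semi-definite matrix. Both blocks are invertible.

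\medskip
{\it Model II.} Here $n\ge5$ and $\omega=\ell^\alpha$. For each sign take $\xi=(\ell^{1/2}x_1,\ell^{3/4}x_2,\ell x'')$. Then
$$
Q_\ell(\xi)=O(\ell^{3/2}),\qquad\nabla Q_\ell(\xi)=\ell\,(x_1^2-1,-x_2,-x''),\qquad\Delta Q_\ell(\xi)\to-(n-2).
$$
So $|Q_\ell(y)|\le C(\ell^{3/2}+|y-\xi|^2)$ in $B_r$, and the integrals in (P2) are $O(\ell^{2\alpha-1})=o(\omega)$. Replacing $K-1$ by the polynomial $W_\ell$ changes $P_K$ by $O(\ell^n)$. By \eqref{poly}, with $(x,s)=(x^\pm,s^\pm)$,
$$
F_0^\pm=\frac sn\,(x_1^2-1,-x_2,-x'',-s)+c_1\Big(\frac{s^+s^-}{(x_1^+-x_1^-)^2}\Big)^\alpha e .
$$
This vanishes at $x^\pm=\pm e_1$, $s^\pm=s_0$, where $s_0^2/n=c_1(s_0^2/4)^\alpha$. The Jacobian there is block triangular, and its $x$-block is invertible. Its $s$-block is a positive multiple of
\begin{equation}\label{mat}
\begin{pmatrix}\alpha-2&\alpha\\ \alpha&\alpha-2\end{pmatrix},
\end{equation}
whose determinant is $4-4\alpha\ne0$.

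\medskip
{\it Model III.} Here $n\ge5$, $\omega=t\ell^2$ and $\ell/d\to0$. The ratio $d^2/\ell=t^{-1/\alpha}\ell^{1-2/\alpha}$ tends to $0$ if $\alpha>2$, and is at most $|\operatorname{tr}A|^{-1/2}$ if $\alpha=2$. Take $\xi^\pm=\pm de_1+t\ell A_\gamma^{-1}x^\pm$, so that $\xi^\pm=\pm de_1+o(d)$.

Since $Ae_1=0$, the function $K-1$ equals $\frac12(y\mp de_1)\cdot A_\gamma(y\mp de_1)$ on $B_{d/2}(\pm de_1)$, and it is $O(|y\mp de_1|^2)$ on $\R^n$. So the integrals in (P2) are $O(\ell^4)$, and replacing $K-1$ by this quadratic changes $P_K(z^\pm)$ by $o(\ell^2)$. By \eqref{poly},
$$
F_0^\pm=\frac{s^\pm}n\Big(x^\pm,-\frac{s^\pm}{n-2}\Big)+c_1(s^+s^-/4)^\alpha e .
$$
This map does not depend on $\gamma$. It has a zero with $x^\pm=0$ and $s^+=s^-$. The zero is nondegenerate, since the $s$-block is again a positive multiple of \eqref{mat}.
\end{proof}

We need two more observations. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. First, if $k$ is of class $\cC^\beta$ near $0$ and $J$ is its Taylor polynomial of order $[\beta]$, then
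\begin{equation}\label{flat}
\|\chi(\cdot/\rho)(k-J)\|_{\cC^\beta(\R^n)}\to0\qquad\text{as }\rho\to0 .
\end{equation}
This holds because $\rho^{-\beta}(k-J)(\rho\,\cdot)\to0$ in $\cC^\beta(B_2)$.

Second, given $\rho\in(0,1)$ and a unit vector $v$, enumerate the points $\rho(2^{-j}+2^{-j-k})v$, $j,k\ge2$, as $b_2,b_3,\dots$. Choose $r_m>0$ so that the balls $B_{2r_m}(b_m)$ have disjoint closures contained in $B_\rho\setminus\{0\}$. Then:
\begin{equation}\label{crit}
\text{if $K$ has an $(M,1/m)$-pair at $b_m$ for every $m$, then $0$ is wild for $K$.}
\end{equation}
Indeed, all the points $\rho2^{-j}v$ then belong to $\Sigma_M(K)$, and Proposition \ref{glue} applies.

\medskip
\noindent{\bf Proof of Theorem \ref{Lar}.}
We may assume $\varepsilon<\frac12\inf k$. This fixes in advance the bound $N$ in Lemma \ref{mod}. By \eqref{flat}, choose a small $\rho<\varepsilon/2$ such that $k_0=k-\chi(\cdot/\rho)(k-J)$ satisfies $\|k_0-k\|_{\cC^\beta}<\varepsilon/2$. Note that $k_0=J$ on $B_\rho$.

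In case (a), $J$ is the constant $k(0)$. Using Model I, put
\begin{equation}\label{KI}
K=k_0+k(0)\sum_mW_{\ell_m}(\cdot-b_m).
\end{equation}
The $m$th term has $\cC^\beta$ norm $O(\ell_m^{\alpha-\beta})$. Choose $\ell_m$ so small that this term is supported in $B_{r_m}(b_m)$, that its norm is less than $2^{-m}\varepsilon$, and that Lemma \ref{mod} applies with $r=r_m$ and $\delta=1/m$.

In case (b), $J=k(0)(1+\frac12x\cdot Ax)$, where, after a rotation, $A$ is as in Model III. Take $v=e_1$, so that $J(b_m+y)=J(y)$. Put
$$
K=k_0+k(0)\sum_m\gamma_md_m^2\,\Psi\Big(\frac{\cdot-b_m}{d_m}\Big).
$$
For $d_m\le1$, the $m$th term has $C^2$ norm at most $C\gamma_m$. First choose $\gamma_m$ so that this is less than $2^{-m}\varepsilon$ and $A_{\gamma_m}$ is invertible. Then choose $\ell_m$ so small that $2d_m<r_m$ and that Lemma \ref{mod} applies with $r=r_m$ and $\delta=1/m$.

In both cases the origin is wild by \eqref{crit}. The series converges in $\cC^\beta$ and each term vanishes near $0$. So $K$ has the Taylor polynomial $J$ at the origin. The other two properties hold by construction. \hfill$\square$

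\medskip
\noindent{\bf Proof of Theorem \ref{End}.}
If $\alpha<2$, use \eqref{KI} with $k\equiv1$ and $\varepsilon=1/4$. Take $\beta=0$ if $\alpha\le1$, and $\beta=1$ otherwise. By scaling, the terms of the series are uniformly bounded in $C^{\beta,\alpha-\beta}(\R^n)$. Their supports are disjoint, so each H\"older quotient involves at most two of them. Hence $K\in C^{\beta,\alpha-\beta}(\R^n)$.

If $\alpha\ge2$, use Model II. As $\ell\to0$, the polynomials $W_\ell$ converge to a polynomial $W_0$ which does not depend on $y_2$ and vanishes at $0$. (It is zero when $\alpha>2$.) Take $v$ along the $y_2$-axis, and take $\rho$ so small that $|\chi(\cdot/\rho)W_0|\le1/4$. Put
$$
K(x)=1+\chi(x/\rho)W_0(x)+\sum_m\chi\Big(\frac{x-b_m}{r_m}\Big)(W_{\ell_m}-W_0)(x-b_m).
$$
Then $K(b_m+y)=1+W_{\ell_m}(y)$ for $|y|<r_m$. Choose $\ell_m$ so small that the $m$th term has $C^m$ norm less than $2^{-m-1}$, and that Lemma \ref{mod} applies with $r=r_m$, $\delta=1/m$ and $N=2$. Then $K$ is smooth, $1/2\le K\le2$, and \eqref{crit} applies. \hfill$\square$

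\medskip
\noindent{\bf Proof of Theorem \ref{Gen}.}
The set $\mathcal K^\beta$ is open in a Banach space, so Baire's theorem applies to it.

We begin with (iii). If $\alpha<2$, then (A) holds at every point. If $\alpha\ge2$, then $\beta\ge2$. The functions with no degenerate critical point in $\overline{B_j}$ form an open subset of $\mathcal K^\beta$. This subset is dense, by Sard's theorem for $\nabla K$ and the addition of a small cut-off linear function. A function which lies in all these subsets satisfies (B) or (C) at every point.

Now let $\beta<\min\{\alpha,2\}$, and let $M$ be the constant of Model I. Put $Z(K)=\R^n$ if $\beta<1$, and $Z(K)=\{\nabla K=0\}$ if $\beta\ge1$. Let $D$ be a closed ball with rational center and radius, let $2D$ be the concentric open ball of twice the radius, and let $j\ge2$. Define $\mathcal O_{D,j}$ as the set of $K\in\mathcal K^\beta$ such that either $Z(K)\cap D=\emptyset$, or both of the following hold:
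\begin{itemize}
\item $K$ has an $(M,1/j)$-pair at some point of $2D$;
\item $2D$ contains two disjoint closed balls, on each of which the maximum of $K$ is strictly greater than its maximum on the boundary.
\end{itemize}
Each of these conditions is open, so $\mathcal O_{D,j}$ is open.

To see that it is dense, let $K\in\mathcal K^\beta$ and suppose that $a\in Z(K)\cap D$. By \eqref{flat}, an arbitrarily small perturbation makes $K$ constant near $a$. Now add $K(a)W_\ell(\cdot-a)$ from Model I, whose norm is $O(\ell^{\alpha-\beta})$. For small $\ell$, Lemma \ref{mod} provides the pair, and the two bumps provide the two balls.

Let $K$ belong to every $\mathcal O_{D,j}$, and let $a\in Z(K)$. Take balls $D\ni a$ of arbitrarily small radius. The first property shows that $a\in\Sigma_M(K)$. The second shows that $a$ is not isolated in $Z(K)$, since local maximum points belong to $Z(K)$. Thus every point of $Z(K)$ is an accumulation point of $\Sigma_M(K)$, and it is wild by Proposition \ref{glue}. The points outside $Z(K)$ are tame by (B). This proves (i) and (ii). \hfill$\square$

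\end{document}
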